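\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{natbib}
\usepackage{fullpage}
\usepackage{setspace}
\usepackage{amsmath, amssymb, amsthm}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathsf{E}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\pr}{\mathrm{P}}
\DeclareMathOperator{\bdiag}{bdiag}
\DeclareMathOperator{\rank}{rank}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tsp}{\mathrm{\scriptscriptstyle T}}
\newcommand{\rN}{\mathrm{N}}
\newcommand{\R}[1]{\mathbb{R}^{#1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\TV}{\mathrm{TV}}

\title{Sharp uniform inference in linear mixed models\\ with any number of parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\onehalfspacing

\maketitle

\begin{abstract}
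We determine the accuracy of the chi-squared approximation to the score
statistic in normal linear mixed models. The error, in both Kolmogorov and total
variation distance, is bounded above and below by absolute constants times one
explicit function of the design and the parameter. The only assumption is that
the statistic is defined: the parameter may be on the boundary, and the numbers
of fixed effects and covariance parameters are unrestricted. We also give
expansions of every order, with remainders whose constants depend on the order
alone. They identify the leading term of the coverage error of score confidence
regions and yield more accurate critical values. Earlier theory covers
one-dimensional projections of the score, and confidence regions only in fixed
dimension and without a rate. With $m$ independent clusters and $q_1$ correlated
random effects in each, the coverage error of the restricted score region is of
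exact order $\min(1, q_1/m)$ at every point of the parameter set. Exact orders
are also obtained for crossed random effects, including sparse, unbalanced
designs.
\end{abstract}

\section{Introduction} \label{sec:intro}

Confidence regions for the covariance parameters of a mixed model are hard to
calibrate, because small variances and strong correlations put the parameter
close to the boundary of the parameter set. There, Wald and likelihood ratio
statistics are far from chi-squared. \citet{ekvall2025uniform} showed that the
score, standardized by expected information, does not have this defect. It is
then natural to ask how accurate the resulting regions are, and how many
parameters they can accommodate. We answer both questions for every design.

For known matrices $X \in \R{n\times p}$ and $Z \in \R{n\times q}$, consider
\begin{equation} \label{eq:model}
  Y = X\beta + ZU + E,
\end{equation}
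where $U \sim \rN(0, \Psi)$ and $E \sim \rN(0, \psi_r I_n)$ are independent, and
$\Psi$ is linear in the first $r - 1$ elements of $\psi \in \R{r}$. The main
results of \citet[Lemma 5 and Theorem 2]{ekvall2025uniform} involve a ratio
$\bar a$ of spectral to Frobenius norms, defined in Section \ref{sec:model}.
Every unit-length linear combination of the standardized score for $\psi$ has a
density within $O(\bar a)$ of the standard normal one, and so is asymptotically
normal if $\bar a \to 0$. This permits $r \to \infty$. A confidence region,
however, is determined by the squared norm $T$ of the standardized score, and
linear combinations control that norm only when the dimension is fixed.
Accordingly, their coverage results assume a fixed $r$, and they give no rate.

Our first result, Theorem \ref{thm:order}, is that the distance between the
distribution of $T$ and the chi-squared distribution is of the exact order
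$\min(1, \eta)$, for an explicit $\eta$ and with absolute constants. Thus,
$\eta \to 0$ is necessary and sufficient for the approximation to be valid. For
inference on $\psi$ we have $\eta \leq r\bar a^2$, so in fixed dimension the
error is of the order $\bar a^2$ or smaller. When $r$ grows, $\bar a \to 0$ turns
out to be neither necessary nor sufficient. Our second result, Theorem
\ref{thm:expansion}, gives the leading term of the error with a remainder of
order $\eta^{3/2}$, and expansions with remainders smaller than any given power
of $\eta$. We then evaluate $\eta$ for independent clusters and crossed random
effects. In doing so, we remove the dependence on the parameter from the cluster
bound of \citet{ekvall2025uniform}, and the assumption of a complete, balanced
design from their treatment of crossed effects.

Several strands of earlier work are related. \citet{zhang2025fast} treated a
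single variance component. \citet{shedden2026score} recently obtained uniformly
valid intervals for one covariance parameter with the others as nuisance
parameters; they assume $\bar a \to 0$ and a fixed $r$. \citet{dicker2017flexible}
gave normal approximations for vectors of quadratic forms, using smooth test
functions. The form of our leading term is classical \citep{nagao1973some,
harris1985asymptotic}, as is its use for correcting score tests
\citep{cordeiro1991modified}. What is new is a remainder that holds for all
designs, parameters and dimensions at once. In growing dimension,
\citet{he2021phase} found sharp conditions for several likelihood ratio tests
based on independent normal samples. \citet{fang2024large},
\citet{naumov2026effective} and \citet{zhilova2026sharp} give normal
approximations over balls for sums of independent vectors, but with crossed
random effects the score is in general not such a sum.

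Our proofs borrow ideas from Gaussian analysis. For one random variable in a
fixed Wiener chaos, \citet{nourdin2015optimal} found the exact order of the
total variation distance to normality, and \citet{mansanarez2025edgeworth} gave
expansions of any order. Lemma \ref{lem:replace} below is a multivariate relative
of the latter result. We also use the spectral argument of
\citet{ledoux2012chaos} and \citet{azmoodeh2014fourth}, and regularization in the
manner of \citet{bally2020regularization}. These tools give constants that
depend on the dimension, or a normal rather than a chi-squared approximation. We
remove both limitations by applying one lemma in two ways and comparing Laguerre
moments.

\section{Background on inference with many parameters} \label{sec:background}

Let $\theta \in \R{d}$ be a parameter and $T(\theta)$ a test-statistic. The
confidence region with critical values $q_{1-\alpha}(\theta)$ is
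\begin{equation} \label{eq:region}
  \mathbb{C}(\alpha) = \{\theta : T(\theta) \leq q_{1-\alpha}(\theta)\},
\end{equation}
and its coverage error at $\theta$ is
$\pr_\theta\{\theta \in \mathbb{C}(\alpha)\} - (1 - \alpha)$. The usual critical
value is the $(1-\alpha)$th quantile $c_{d, 1-\alpha}$ of $\chi^2_d$. With that
choice, the largest absolute coverage error over $\alpha \in (0, 1)$ is
\[
  \kappa(\theta) = \sup_{t > 0}\vert \pr_\theta\{T(\theta) \leq t\} - G_d(t)\vert,
\]
where $G_d$ is the distribution function of $\chi^2_d$. We write $g_d$ for its
density, and use $\chi^2_d$ also for the distribution itself. The following
example shows that $\kappa(\theta)$ is not governed by projections of the score.

\begin{example} \label{ex:intro}
Let $Y_1, \dots, Y_m$ be independent $\rN(0, I_{q_1} + \Psi_1)$ vectors, with
$\Psi_1$ an unknown, positive semi-definite matrix. Then $d = q_1(q_1+1)/2$ and,
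with $R_i = (I_{q_1} + \Psi_1)^{-1/2}Y_i$, the score statistic is that of
\citet{nagao1973some},
\[
  T = \frac{m}{2}\Big\Vert \frac1m\sum_{i=1}^m R_iR_i^\tsp - I_{q_1}\Big\Vert_F^2.
\]
Each unit-length linear combination of the standardized score is a normalized
sum of $m$ independent copies of a variable whose fourth moment is bounded by an
absolute constant. It is therefore nearly normal for large $m$, whatever the
value of $q_1$. On the other hand,
\[
  \var(T) = 2d + q_1(2q_1^2 + 5q_1 + 5)/m,
\]
which exceeds the variance of $\chi^2_d$ by a factor of about $1 + 2q_1/m$
\citep[see also][]{ledoit2002some}. We will see that $\kappa(\theta)$ has the
exact order $\min(1, q_1/m)$.
\end{example}

\section{Model and test-statistic} \label{sec:model}

For $v \in \R{r}$, let $\Psi(v) = \sum_{j<r}v_jH_j$, where the $H_j$ are known
symmetric matrices, and let $\Sigma(v) = Z\Psi(v)Z^\tsp + v_rI_n$. The parameter
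set for $\psi$ is $\mathbb{P} = \{\psi : \Psi(\psi) \geq 0, \psi_r > 0\}$. Under
\eqref{eq:model}, $R = \Sigma^{-1/2}(Y - X\beta) \sim \rN(0, I_n)$, where
$\Sigma = \Sigma(\psi)$. Define
\[
  A(v, \psi) = \Sigma^{-1/2}\Sigma(v)\Sigma^{-1/2} = \sum_{j=1}^r v_jA_j, \qquad
  \bar a = \sup_{v \neq 0}\frac{\Vert A(v,\psi)\Vert}{\Vert A(v,\psi)\Vert_F},
\]
where $\Vert\cdot\Vert$ and $\Vert\cdot\Vert_F$ are the spectral and Frobenius
norms. The scores for $\beta$ and $\psi_j$ are $X^\tsp\Sigma^{-1/2}R$ and
$\{R^\tsp A_jR - \tr(A_j)\}/2$. The Fisher information is block-diagonal, with
blocks $X^\tsp\Sigma^{-1}X$ and $\mathcal{I}_{jk} = \tr(A_jA_k)/2$
\citep[Section 3]{ekvall2025uniform}. We assume it is invertible, as the score
statistic is otherwise undefined.

Let $P$ be the orthogonal projection onto the column space of $\Sigma^{-1/2}X$,
and let $B_1, \dots, B_r$ be a basis for the span of $A_1, \dots, A_r$ with
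$\tr(B_j^2) = 1$ and $\tr(B_jB_k) = 0$ for $j \neq k$. At the true
$\theta = (\beta, \psi)$, the score statistic equals
\begin{equation} \label{eq:T}
  T = \Vert PR\Vert^2 + \frac12\sum_{j=1}^r\{R^\tsp B_jR - \tr(B_j)\}^2,
\end{equation}
and it has $d = p + r$ degrees of freedom. Define
\begin{equation} \label{eq:eta}
  M = \sum_{j=1}^r B_j^2, \quad K = \tr(M^2) + \tr(PM), \quad
  \mu = \sum_{j=1}^r\{\tr(PB_j)\}^2, \quad \eta = \frac{K}{d} + \frac{\mu}{d^{3/2}}.
\end{equation}
These quantities do not depend on the basis or on $\beta$. They can be computed
from the information matrix; for example,
$M = \sum_{j,k}(\mathcal{I}^{-1})_{jk}A_jA_k/2$. Note that $\tr(M) = r$ and, by
Bessel's inequality, $\mu \leq p$.

If $\beta$ is known, the statistic for $\psi$ is \eqref{eq:T} with $p = 0$ and
$P = 0$. The restricted likelihood is that of $V^\tsp Y$, where
$V \in \R{n\times(n-p)}$ has orthonormal columns and $V^\tsp X = 0$. It
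corresponds to a model with known mean and with $V^\tsp Z$ in place of $Z$. We
mark quantities for that model with a tilde, except that $\bar a$ becomes
$\tilde a$. Thus, the restricted score statistic $\tilde T$ is also of the form
\eqref{eq:T}, with $d = r$ and
\[
  \tilde\eta = \tr(\tilde M^2)/r.
\]

\section{Approximate distributions} \label{sec:approx}

\subsection{Finite-sample bounds and expansions} \label{sec:general}

The results of this subsection hold for \eqref{eq:T} with any projection $P$ of
rank $p \geq 0$ and any $r \geq 1$ orthonormal symmetric matrices $B_j$. Let
$\pr_T$ be the distribution of $T$ and let $\Vert\cdot\Vert_\TV$ be the largest
absolute mass that a signed measure gives to a Borel set. Proofs are in the
Supplementary Material at the end of the paper.

\begin{theorem} \label{thm:order}
There are absolute constants $0 < c < C < \infty$ such that
\[
  c\min(1, \eta) \leq \sup_{t > 0}\vert\pr(T \leq t) - G_d(t)\vert
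  \leq \Vert\pr_T - \chi^2_d\Vert_\TV \leq C\min(1, \eta).
\]
\end{theorem}

The lower bound holds for each design and parameter, and not only in a worst
case. The next lemma relates $\eta$ to the quantity used by
\citet{ekvall2025uniform}.

\begin{lemma} \label{lem:compare}
It holds that $\bar a^4/d \leq \eta \leq \Vert M\Vert + p^{1/2}\bar a^2 \leq (r + p^{1/2})\bar a^2$.
\end{lemma}

Hence, in fixed dimension, their condition $\bar a \to 0$ is necessary as well as
sufficient, and the error is $O(\bar a^2)$. Theorem \ref{thm:order} also applies
to a single $B_j$. It then says that the square of any unit-length linear
combination of the standardized score for $\psi$ is within $C\bar a^2$ of
$\chi^2_1$. The term $\mu$ cannot be dropped from $\eta$: in a linear regression
without random effects and with $p \geq 1$, $K/d = 1/n$ while $\eta$ is of order
$p^{1/2}/n$.

To describe the error more precisely, define Laguerre polynomials $\ell_j$ by
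\begin{equation} \label{eq:laguerre}
  \sum_{j=0}^\infty\ell_j(t)z^j = (1+z)^{-d/2}\exp\left\{\frac{tz}{2(1+z)}\right\}.
\end{equation}
They are orthogonal under $\chi^2_d$, and $\int\ell_j^2\,d\chi^2_d = b_j =
\prod_{i=0}^{j-1}(d/2 + i)/j!$. Let $\omega_j = \E\ell_j(T)$, which is a linear
combination of the first $j$ moments of $T$, and let $Q_k$ be the signed measure
with density $g_d\sum_{j=0}^k\omega_j\ell_j/b_j$. Let also
\begin{align*}
  \rho_2 &= \tr(M^2) + \tr(PM) + \frac12\sum_{j,k}\tr(B_jB_kB_jB_k), \\
  \rho_3 &= \frac12\sum_j\tr(PB_jPB_j) + \frac23\sum_{i,j,k}\{\tr(B_iB_jB_k)\}^2
    + \frac14\sum_j[\tr\{(P + 2M)B_j\}]^2,
\end{align*}
and let $Q_*$ have density $g_d(1 + \rho_2\ell_2/b_2 + \rho_3\ell_3/b_3)$. Since
$g_d\ell_j/b_j = \sum_{i=0}^j(-1)^{j-i}\binom{j}{i}g_{d+2i}$ and
$G_{d+2} - G_d = -2g_{d+2}$, the distribution function of $Q_*$ is
\begin{equation} \label{eq:first_order}
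  G_d(t) - 2g_{d+2}(t)\left[\rho_2\left(\frac{t}{d+2} - 1\right)
  + \rho_3\left\{\frac{t^2}{(d+2)(d+4)} - \frac{2t}{d+2} + 1\right\}\right].
\end{equation}

\begin{theorem} \label{thm:expansion}
There are an absolute constant $C$, and constants $C_k$ depending only on $k$,
such that whenever $\eta \leq 1$,
\[
  \Vert\pr_T - Q_*\Vert_\TV \leq C\eta^{3/2}, \qquad
  \Vert\pr_T - Q_k\Vert_\TV \leq C_k\eta^{(k+1)/3}, \quad k \in \{1, 2, \dots\}.
\]
\end{theorem}

In Example \ref{ex:intro}, $B_j = m^{-1/2}I_m\otimes E_j$ for an orthonormal basis
$E_1, \dots, E_d$ of the symmetric $q_1\times q_1$ matrices, and
$\sum_jE_jNE_j = \{N + \tr(N)I_{q_1}\}/2$ for symmetric $N$. This gives
$\eta = (q_1+1)/(2m)$, $\rho_2 = q_1(2q_1^2 + 5q_1 + 5)/(8m)$ and
$\rho_3 = q_1(4q_1^2 + 9q_1 + 7)/(12m)$. Thus, \eqref{eq:first_order} is the
expansion of \citet{nagao1973some}, now with a remainder that is uniform in $q_1$.

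The following consequence for confidence regions is immediate from the theorems.
The critical values in part (b) exist because the distribution functions
involved are continuous, with limits zero and one.

\begin{corollary} \label{cor:cover}
Let $\mathbb{A}$ be any subset of the parameter set, let
$\bar\eta = \sup_{\theta\in\mathbb{A}}\eta$, and define $\mathbb{C}(\alpha)$ by
\eqref{eq:region} using the score or restricted score statistic.

(a) With $q_{1-\alpha} = c_{d,1-\alpha}$, it holds that
$c\min(1,\bar\eta) \leq \sup_{\theta\in\mathbb{A}}\kappa(\theta) \leq C\min(1,\bar\eta)$.
Along any sequence of models, the coverage error therefore vanishes uniformly
over $\mathbb{A}$ and over levels if and only if $\bar\eta \to 0$.

(b) If $\bar\eta \leq 1$ and $q_{1-\alpha}(\theta)$ is a point where
\eqref{eq:first_order} equals $1 - \alpha$, the absolute coverage error is at most
$C\bar\eta^{3/2}$ for all $\theta\in\mathbb{A}$ and $\alpha$. With $Q_k$ in place
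of $Q_*$, it is at most $C_k\bar\eta^{(k+1)/3}$.
\end{corollary}

At one particular level, the two terms in \eqref{eq:first_order} can cancel. At
conventional levels this cannot happen for the restricted score region when
$r \to \infty$ and $\tilde\eta \to 0$. Indeed, Lemma \ref{lem:moments} gives
$\tilde\eta/2 \leq \tilde\rho_2/r \leq 3\tilde\eta/2$ and
$\tilde\rho_3/r^{3/2} = o(\tilde\eta)$. Let $z_\alpha$ be the $(1-\alpha)$th
quantile of the standard normal density $\phi$. Evaluating
\eqref{eq:first_order} at $c_{r,1-\alpha}$ shows that the coverage error is
$-2z_\alpha\phi(z_\alpha)\tilde\rho_2/r + o(\tilde\eta)$. So, for each fixed
$\alpha < 1/2$, the region undercovers by an amount of exact order $\tilde\eta$.

\subsection{Independent clusters} \label{sec:cluster}

We begin with a bound that serves for both clustered and crossed designs.
Suppose there are $L$ grouping factors, where factor $l$ has $m_l$ levels and
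$q_l$ random effects per level. That is,
\begin{equation} \label{eq:factors}
  Z = [Z^{(1)}, \dots, Z^{(L)}], \qquad
  \Psi = \bdiag(I_{m_1}\otimes\Psi_1, \dots, I_{m_L}\otimes\Psi_L),
\end{equation}
where $Z^{(l)} \in \R{n\times m_lq_l}$ is non-zero and $\Psi_l \in \R{q_l\times q_l}$
is unstructured, so $r = 1 + \sum_lq_l(q_l+1)/2$. Let $\Pi_l$ be the projection
onto the orthogonal complement of the columns of $X$ and of the $Z^{(k)}$ with
$k \neq l$. With $\gamma_i(\cdot)$ denoting the $i$th smallest eigenvalue, define
\[
  \nu = n - \rank[X, Z], \qquad
  \Omega_l = \frac{Z^{(l)\tsp}\Pi_lZ^{(l)}}{\Vert Z^{(l)}\Vert^2}, \qquad
  e_l = \frac{\nu}{\nu + m_lq_l}\sum_{i=1}^{m_l}\gamma_i(\Omega_l)^2.
\]
The number $e_l \in [0, m_l]$ depends only on the design, and acts as an
effective number of levels. We write $x \asymp y$ if $x/y$ is bounded away from
zero and infinity.

\begin{lemma} \label{lem:design}
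Assume \eqref{eq:factors} and that every $e_l > 0$. Then the restricted
information is positive definite and, for every $\psi \in \mathbb{P}$,
\begin{gather*}
  \tilde a \leq \nu^{-1/2} + \sum_le_l^{-1/2}, \qquad
  \Vert\tilde M\Vert^{1/2} \leq \nu^{-1/2} + \sum_l(q_l/e_l)^{1/2}, \\
  \max_l\frac{q_l^3}{4m_l} \leq \tr(\tilde M^2) \leq
  \bigg\{\Big(\frac{n-p}{\nu^2}\Big)^{1/4} + \sum_l\Big(\frac{m_lq_l^3}{e_l^2}\Big)^{1/4}\bigg\}^4.
\end{gather*}
In particular, if $L \leq c_0$ and $e_l \geq m_l/c_0$ for every $l$, then
$\tilde\eta \asymp r^{-1}\sum_lq_l^3/m_l$, with constants depending only on $c_0$.
\end{lemma}

Independent clusters correspond to $L = 1$, $m_1 = m$ and
$Z = \bdiag(Z_1, \dots, Z_m)$, where each $Z_i$ has $q_1$ columns. Conditions (i)
and (ii) below are those of \citet[Theorem 3]{ekvall2025uniform}.

\begin{theorem} \label{thm:cluster}
Assume independent clusters with (i) $n/(mq_1) \geq c_1 > 1$ and (ii) all
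eigenvalues of every $Z_i^\tsp Z_i$ in $[c_2^{-1}, c_2]$. Then, for every
$\psi\in\mathbb{P}$,
\[
  \bar a \leq Cm^{-1/2}, \qquad \eta \leq C(q_1 + p^{1/2})/m.
\]
If also (iii) $p/m \leq c_3 < \min(1, c_1 - 1)$, then, for every $\psi\in\mathbb{P}$,
\[
  \tilde a \leq Cm^{-1/2}, \qquad \tilde\eta \asymp q_1/m.
\]
The constants depend only on $c_1$, $c_2$ and $c_3$.
\end{theorem}

The earlier bounds on $\bar a$ and $\tilde a$ have the additional factor
$1 + \Vert(\psi_1, \dots, \psi_{r-1})\Vert/\psi_r$, and lead to uniform coverage
on compact sets for fixed $q_1$. \citet[Proposition 3]{shedden2026score} avoid
that factor when all clusters have the same design. By Theorem
\ref{thm:cluster} and Corollary \ref{cor:cover}, the restricted score region is
asymptotically correct at all levels, uniformly over the whole parameter set, if
and only if $q_1 = o(m)$. When $q_1 = m \to \infty$, all projections of the score
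are asymptotically normal and yet the chi-squared approximation fails.

\subsection{Crossed random effects} \label{sec:crossed}

Lemma \ref{lem:design} allows crossed factors with correlated random slopes. We
work out two cases with random intercepts, so that $q_l = 1$ and $Z^{(l)}$ is the
matrix of indicators for the levels of factor $l$.

\begin{theorem} \label{thm:crossed}
(a) Suppose $L \geq 2$, every $m_l \geq 2$, each combination of levels is observed
once, and $X$ is a column of ones. Then, for every $\psi\in\mathbb{P}$,
\[
  \tilde K = \frac1\nu + \sum_{l=1}^L\frac{1}{m_l - 1}, \qquad
  \tilde\rho_2 = \frac32\tilde K, \qquad \tilde\rho_3 = \frac53\tilde K, \qquad
  \tilde\eta \asymp \frac1L\sum_{l=1}^L\frac{1}{m_l},
\]
with absolute constants.

(b) Suppose $L = 2$ and the observations occupy a subset of the cells of an
$m_1\times m_2$ table, with at most one per cell and at least three in each row
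and column. Suppose the largest row count is at most $c_4$ times the smallest,
that the same holds for columns, and that $p \leq \min(m_1, m_2)/(8c_4^2)$. Then
$\tilde\eta \asymp 1/m_1 + 1/m_2$ for every $\psi\in\mathbb{P}$, with constants
depending only on $c_4$.
\end{theorem}

Part (a) is the setting of \citet[Theorem 4]{ekvall2025uniform}, whose bounds are
governed by the smallest $m_l$. The coverage error instead depends on the
harmonic mean of the $m_l$. If one factor has two levels while $L$ and the other
$m_l$ grow, then $\tilde a = 1$, but the region is asymptotically correct,
uniformly in $\psi$. For two factors, \eqref{eq:first_order} approximates the
coverage of the nominal 95\% region by $0.95 - 0.024\tilde K$. This is $0.944$
when $m_1 = m_2 = 10$, in line with the slight undercoverage they observed when
simulating a similar design. In part (b), the table may be very sparse, the
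design need not be connected, and the predictors are arbitrary.

\section{Final remarks} \label{sec:final}

The accuracy of the chi-squared calibration of score regions is determined, up
to absolute constants, by one computable number. No separate conditions on the
dimension, the dependence structure or the distance to the boundary are needed.

Some limitations remain. We have not tracked the constants, so the explicit
density bounds of \citet{ekvall2025uniform} remain useful for numerical
guarantees. Normality of the responses is used throughout. Theorems
\ref{thm:order} and \ref{thm:expansion} apply to nested factors, but Lemma
\ref{lem:design} does not, since the coarser factor then has $e_l = 0$. Finally,
we do not treat statistics with estimated nuisance parameters, such as those of
\citet{shedden2026score}.

\appendix
\section*{Supplementary material}
\renewcommand{\thesubsection}{S\arabic{subsection}}
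\setcounter{subsection}{0}

\subsection{Preliminaries}

For a random variable $F$, let $\Vert F\Vert_2 = (\E F^2)^{1/2}$. We use Gaussian
hypercontractivity \citep[Chapter 5]{janson1997gaussian}: if $F$ is a polynomial
of degree at most $s$ in any number of independent standard normal variables,
then $(\E\vert F\vert^u)^{1/u} \leq (u-1)^{s/2}\Vert F\Vert_2$ for $u \geq 2$, and
$\Vert F\Vert_2 \leq C_s\E\vert F\vert$. Consequently, polynomials of bounded degree
satisfy $\Vert FG\Vert_2 \leq C\Vert F\Vert_2\Vert G\Vert_2$. The value of $C$ may
change from line to line.

For a square matrix $N$, put $q(N) = R^\tsp NR$ and $\bar q(N) = q(N) - \tr(N)$, so
that $\Vert\bar q(N)\Vert_2^2 \leq 2\Vert N\Vert_F^2$. Let $x_1, \dots, x_p$ be an
orthonormal basis for the range of $P$, and define $W\in\R{d}$ by
\[
  W_i = x_i^\tsp R \quad (i \leq p), \qquad W_{p+j} = 2^{-1/2}\bar q(B_j) \quad (j \leq r).
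\]
Then $T = \Vert W\Vert^2$. We will use that
\begin{equation} \label{eq:sums}
  \sum_{j,k}\Vert B_jB_k\Vert_F^2 = \tr(M^2), \qquad
  \sum_j\Vert PB_j\Vert_F^2 = \tr(PM), \qquad
  \sum_j\{\tr(NB_j)\}^2 \leq \Vert N\Vert_F^2.
\end{equation}
Let $\xi$ denote a standard normal vector of the appropriate dimension. With
$\xi\in\R{d}$, put $S = (T - d)/(2d)^{1/2}$ and
$S^\circ = (\Vert\xi\Vert^2 - d)/(2d)^{1/2}$.

Note that $(d/2)^j/j! \leq b_j \leq d^j$. Expanding a polynomial $\pi$ of degree at
most $k'$ in the $\ell_j$ gives
\begin{equation} \label{eq:poly}
  \left\vert\int\pi\,d(\pr_T - Q_k)\right\vert
  \leq \left(\int\pi^2\,d\chi^2_d\right)^{1/2}\sum_{k<j\leq k'}\frac{\vert\omega_j\vert}{b_j^{1/2}}.
\end{equation}

\subsection{Laguerre moments}

\begin{lemma} \label{lem:moments}
It holds that $\omega_0 = 1$, $\omega_1 = 0$, $\omega_2 = \rho_2$,
\[
  K/2 \leq \rho_2 \leq 3K/2, \qquad \max(0, \mu/8 - K) \leq \rho_3 \leq 3K + \mu/2, \qquad
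  0 \leq \omega_3 - \rho_3 \leq CK^{3/2}.
\]
If $\eta \leq 1$, then $\vert\omega_j\vert \leq C_jd^{j/2}\eta^{j/3}$ for every $j$, and
$\vert\omega_4\vert \leq Cd^2\eta^{7/4}$.
\end{lemma}

\begin{proof}
For $u\in\R{d}$, let $x = \sum_iu_ix_i$ and $B = \sum_ju_{p+j}B_j$. For small $y$,
Gaussian integration gives
\[
  \E\exp(yu^\tsp W - y^2\Vert u\Vert^2/2) = \exp\Big\{\sum_{k\geq3}y^kh_k(u)\Big\}, \quad
  h_k(u) = \frac12x^\tsp(2^{1/2}B)^{k-2}x + \frac{\tr\{(2^{1/2}B)^k\}}{2k}.
\]
For fixed $w\in\R{d}$, $\E\exp(y\xi^\tsp w - y^2\Vert\xi\Vert^2/2)$ equals
\eqref{eq:laguerre} with $t = \Vert w\Vert^2$ and $z = y^2$. So $\ell_j(\Vert w\Vert^2)$
is the expectation of the coefficient of $y^{2j}$ in
$\exp(y\xi^\tsp w - y^2\Vert\xi\Vert^2/2)$, which is a polynomial in $(\xi, w)$.
Setting $w = W$, with $\xi$ independent of $W$, and integrating first over $W$,
we get for $j \geq 1$,
\begin{equation} \label{eq:omega}
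  \omega_j = \sum_{i\geq1}\frac{1}{i!}\sum_{\substack{k_1+\dots+k_i = 2j\\ k_1,\dots,k_i\geq3}}
  \E\{h_{k_1}(\xi)\cdots h_{k_i}(\xi)\}.
\end{equation}
From now on, $h_k$ means $h_k(\xi)$. By \eqref{eq:omega}, $\omega_1 = 0$,
$\omega_2 = \E h_4$ and $\omega_3 = \E h_3^2/2 + \E h_6$.

We have $h_4 = \Vert Bx\Vert^2 + \tr(B^4)/2$, and Wick's formula gives
$\E h_4 = \rho_2$. The bounds on $\rho_2$ follow from \eqref{eq:sums} and
$\vert\tr(B_jB_kB_jB_k)\vert \leq \Vert B_jB_k\Vert_F^2$.

Next, $h_3 = \sum_{i,j,k}t_{ijk}\xi_i\xi_j\xi_k/6$ for a symmetric array whose
non-zero entries, up to permutation, are
$t_{i,i',p+j} = 2^{1/2}x_i^\tsp B_jx_{i'}$ and
$t_{p+i,p+j,p+k} = 2^{3/2}\tr(B_iB_jB_k)$. By Wick's formula,
\[
  \E h_3^2 = \frac16\sum_{i,j,k}t_{ijk}^2 + \frac14\sum_k\Big(\sum_it_{iik}\Big)^2 = 2\rho_3.
\]
By \eqref{eq:sums}, the first two sums in the definition of $\rho_3$ are
non-negative and at most $\tr(PM)$ and $\tr(M^2)$, respectively. The third is
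between $\mu/2 - 4\tr(M^2)$ and $2\mu + 8\tr(M^2)$. This proves the bounds on
$\rho_3$.

For $k \geq 4$, we have $\vert h_k\vert \leq (2^{1/2}\Vert B\Vert)^{k-4}h_4$ and
$\Vert B\Vert^4 \leq 2h_4$, so $\vert h_k\vert \leq C_kh_4^{k/4}$. Since $h_4$ is a
non-negative polynomial with mean at most $3K/2$, hypercontractivity gives
$\Vert h_k\Vert_2 \leq C_kK^{k/4}$. As $h_6 \geq 0$, the claim about
$\omega_3 - \rho_3$ follows. We have also shown
\[
  \Vert h_3\Vert_2 \leq Cd^{3/4}\eta^{1/2}, \qquad
  \Vert h_k\Vert_2 \leq C_kd^{k/4}\eta^{k/4} \quad (k \geq 4).
\]
When $\eta \leq 1$, every $\Vert h_k\Vert_2$ is thus at most $C_kd^{k/4}\eta^{k/6}$.
H\"older's inequality and hypercontractivity in \eqref{eq:omega} give the bound on
$\omega_j$. For $j = 4$, the only products are $h_8$, $h_4^2$ and $h_3h_5$, which give
the powers $\eta^2$, $\eta^2$ and $\eta^{7/4}$.
\end{proof}

\subsection{Replacing a test function by a polynomial}

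Let $\Lambda$ be a symmetric $n\times n$ matrix with eigenvalues in $\{1/2, 1\}$.
For smooth functions of $R$ with polynomially bounded derivatives, define
\[
  \cL F = \tr(\Lambda\nabla^2F) - R^\tsp\Lambda\nabla F, \qquad
  \Gamma(F, G) = (\nabla F)^\tsp\Lambda\nabla G.
\]
Then $\E(F\cL G) = -\E\Gamma(F, G)$. In coordinates that diagonalize $\Lambda$,
products of Hermite polynomials are eigenfunctions of $\cL$. The eigenvalue is
minus the weighted degree, where the coordinates are weighted by the eigenvalues
of $\Lambda$. Hence a polynomial $F$ of degree at most $s$ is an orthogonal sum of
polynomials $F_\lambda$ of degree at most $s$, with $\cL F_\lambda = -\lambda F_\lambda$
and $\lambda\in\{0, 1/2, 1, \dots, s\}$. It follows that
$\E\Gamma(F, F) \leq s\Vert F\Vert_2^2$. Since
$\Gamma(F,G)^2 \leq \Gamma(F,F)\Gamma(G,G)$, hypercontractivity gives
$\Vert\Gamma(F, G)\Vert_2 \leq C\Vert F\Vert_2\Vert G\Vert_2$ for polynomials of
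bounded degree.

Call a vector $w = (w_1, \dots, w_D)$ of polynomials in $R$, of degree at most
four, \emph{$\varepsilon$-admissible} if there are such a $\Lambda$ and a
$\tau\in\{1, 2\}$ for which all the variables
\[
  \delta_i = \cL w_i + \tau w_i, \qquad \Delta_{ij} = \Gamma(w_i, w_j) - \tau1(i = j)
\]
have norm $\Vert\cdot\Vert_2$ at most $\varepsilon$. Here $n$ is arbitrary. If
$\varepsilon \leq 1$, then
$\tau\Vert w_i\Vert_2^2 = \E(w_i\delta_i) + \tau + \E\Delta_{ii}$ shows that
$\Vert w_i\Vert_2 \leq 2$.

\begin{lemma} \label{lem:replace}
For integers $N \geq 1$ and $s \geq 0$ there is a constant $C$ with the following
property. For any $D \geq 1$, $\varepsilon\in(0, 1]$ and smooth, compactly supported
$\varphi:\R{D}\to[-1, 1]$, there is a polynomial $\pi$ of degree at most $s + 16N$,
with $\E\pi(\xi)^2 \leq C$, such that
\[
  \vert\E[F\{\varphi(w) - \pi(w)\}]\vert \leq CD^C\varepsilon^N\Vert F\Vert_2
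\]
for every $\varepsilon$-admissible $w$ and every polynomial $F$ of degree at most
$s$. If $\varphi$ is invariant under orthogonal transformations, then so is $\pi$.
\end{lemma}

\begin{proof}
In this proof, $\lesssim$ means inequality up to a factor $CD^C$, where $C$ depends
only on the degrees and orders involved. Functions on $\R{D}$ are smooth, with
polynomially bounded derivatives. Let $[f]_k$ be the supremum of the absolute
values of the partial derivatives of $f$ of order $k$. Say $f$ is
\emph{$k$-centered} if $f$ and all its partial derivatives of order less than $k$
have mean zero at $\xi$. Equivalently, by integration by parts, $f$ is orthogonal
to all polynomials of degree less than $k$ under the standard normal
distribution.

\emph{Step 1: smooth functions.} We show by induction on $i \geq 0$ that, for all
$s$ and $k \geq s + 8i + 1$, all $F$ of degree at most $s$, and all $k$-centered $f$
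with $[f]_k < \infty$,
\begin{equation} \label{eq:smooth}
  \vert\E\{Ff(w)\}\vert \lesssim \varepsilon^i\Vert F\Vert_2[f]_k.
\end{equation}
If $\E g(\xi) = 0$, then $g(x) = \E\{g(x) - g(\xi)\}$. Using this and the mean value
theorem $k$ times shows that $f$ and its derivatives of order less than $k$ are
$\lesssim (1 + \Vert x\Vert)^k[f]_k$ at $x$. Since
$\E(1 + \Vert w\Vert)^{2k} \lesssim 1$, the case $i = 0$ follows.

Let $i \geq 1$. By decomposing $F$, we may assume $\cL F = -\lambda F$ with
$\lambda \leq s$. Let $\mathcal{O}_tf(x) = \E f\{e^{-t}x + (1 - e^{-2t})^{1/2}\xi\}$,
a semigroup with generator $\mathcal{A}f = \tr(\nabla^2f) - x^\tsp\nabla f$. It
preserves the standard normal distribution and satisfies
$\partial_j\mathcal{O}_t = e^{-t}\mathcal{O}_t\partial_j$. So $\mathcal{O}_tf$ is
$k$-centered and $[\mathcal{O}_tf]_k \leq e^{-kt}[f]_k$. Because
$\tau k - \lambda \geq 1$, the growth bound above shows that
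\[
  g = \int_0^\infty e^{\lambda t}\mathcal{O}_{\tau t}f\,dt
\]
converges and may be differentiated under the integral. The function $g$ is
$k$-centered, $[g]_k \leq [f]_k$, and $(\tau\mathcal{A} + \lambda)g = -f$. By the
chain rule,
\[
  (\cL + \lambda)\{g(w)\} = -f(w) + \sum_j\delta_j\partial_jg(w)
  + \sum_{j,l}\Delta_{jl}\partial_j\partial_lg(w).
\]
The left side is orthogonal to $F$, since $\cL$ is symmetric. Therefore
\[
  \E\{Ff(w)\} = \sum_j\E\{F\delta_j\partial_jg(w)\} + \sum_{j,l}\E\{F\Delta_{jl}\partial_j\partial_lg(w)\}.
\]
The polynomials $F\delta_j$ and $F\Delta_{jl}$ have degree at most $s + 6$ and norm
at most $C\varepsilon\Vert F\Vert_2$. The functions $\partial_jg$ and
$\partial_j\partial_lg$ are $(k-1)$- and $(k-2)$-centered, with the corresponding
seminorms at most $[f]_k$. As $k - 2 \geq (s + 6) + 8(i-1) + 1$, the induction
hypothesis gives \eqref{eq:smooth}.

\emph{Step 2: integration by parts.} Fix a smooth $\zeta_0:\R{}\to[0, 1]$ that equals
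one on $(-\infty, 1/8]$ and zero on $[1/4, \infty)$, and let
$\zeta = \zeta_0(\Vert\Delta\Vert_F^2)$. By Markov's inequality and
hypercontractivity,
\begin{equation} \label{eq:bad}
  \pr(\zeta \neq 1) \leq \E\{(8\Vert\Delta\Vert_F^2)^N\} \lesssim \varepsilon^{2N}.
\end{equation}
Where $\Vert\Delta\Vert_F \leq 1/2$, the matrix $J = (\tau I_D + \Delta)^{-1}$ exists
and has norm at most two, and $\partial_jg(w) = \sum_lJ_{jl}\Gamma\{w_l, g(w)\}$.
Thus, if $H$ is a smooth function of $R$ with polynomially bounded derivatives
that vanishes outside this set,
\[
  \E\{H\partial_jg(w)\} = -\sum_l\E[\{HJ_{jl}\cL w_l + \Gamma(w_l, HJ_{jl})\}g(w)].
\]
Start from $H = \zeta F$ and apply this identity a fixed number of times. The
operator $\Gamma(w_l, \cdot)$ obeys the product and chain rules, it maps $J$ to
$-J\Gamma(w_l, \Delta)J$, and it is bounded on polynomials of bounded degree. So
each stage produces $\lesssim 1$ terms. Each term is a product of $\zeta_0$ or one of
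its derivatives evaluated at $\Vert\Delta\Vert_F^2$, a bounded number of entries of
$J$, and a polynomial of bounded degree and norm $\lesssim \Vert F\Vert_2$. Hence,
for any partial derivative $\partial^*$ of bounded order,
\begin{equation} \label{eq:ibp}
  \vert\E\{\zeta F\partial^*g(w)\}\vert \lesssim \Vert F\Vert_2\sup\vert g\vert.
\end{equation}

\emph{Step 3: smoothing.} Put $k = s + 16N + 1$ and $\sigma = \varepsilon^{N/k}$. Let
$\mathcal{H}_t$ be convolution with $\rN(0, tI_D)$, and set
$f = \varphi - (I - \mathcal{H}_{\sigma^2})^k\varphi$. This is a linear combination
of $\mathcal{H}_{j\sigma^2}\varphi$, $1 \leq j \leq k$, so $\vert f\vert \leq 2^k$ and
$[f]_k \leq C\sigma^{-k} = C\varepsilon^{-N}$. Let $\pi$ be the orthogonal projection of
$f$ onto the polynomials of degree less than $k$, under the standard normal
distribution. Then $\E\pi(\xi)^2 \leq 4^k$, and $\pi$ inherits orthogonal invariance
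from $\varphi$. Since $f - \pi$ is $k$-centered, \eqref{eq:smooth} with $i = 2N$ gives
$\vert\E\{F(f - \pi)(w)\}\vert \lesssim \varepsilon^N\Vert F\Vert_2$.

By the heat equation,
\[
  \varphi - f = \Big(-\sum_j\partial_j^2\Big)^kg, \qquad
  g = \Big(\frac12\int_0^{\sigma^2}\mathcal{H}_t\,dt\Big)^k\varphi,
\]
and $\sup\vert g\vert \leq \sigma^{2k} = \varepsilon^{2N}$. So \eqref{eq:ibp} gives
$\vert\E\{\zeta F(\varphi - f)(w)\}\vert \lesssim \varepsilon^{2N}\Vert F\Vert_2$.
Finally, $\vert\varphi - f\vert \leq 2^k$, so \eqref{eq:bad} and the Cauchy--Schwarz
inequality give
$\vert\E\{(1 - \zeta)F(\varphi - f)(w)\}\vert \lesssim \varepsilon^N\Vert F\Vert_2$.
Adding the three bounds completes the proof.
\end{proof}

\subsection{Admissibility of the score and the score statistic}

\begin{lemma} \label{lem:admissible}
There is an absolute constant $C_0 \geq 1$ such that $W$ and $\xi$ are
$C_0K^{1/2}$-admissible and, if $\eta \leq 1$, $S$ and $S^\circ$ are
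$C_0(\eta^{1/4} + d^{-1/2})$-admissible.
\end{lemma}

\begin{proof}
For $\xi$ and $S^\circ$, take $\xi$ as the underlying normal vector and
$\Lambda = I_d$. Then $\xi$ has $\delta = 0$ and $\Delta = 0$ with $\tau = 1$, while
$\cL S^\circ = -2S^\circ$ and $\Gamma(S^\circ, S^\circ) = 2 + (8/d)^{1/2}S^\circ$.

For $W$ and $S$, take $\Lambda = (I_n + P)/2$. For $W$, with $\tau = 1$ and
$i, i' \leq p$, we find $\delta_i = 0$, $\Delta_{ii'} = 0$ and
\[
  \delta_{p+j} = -2^{-1/2}\bar q(PB_j), \quad \Delta_{i,p+j} = 2^{1/2}x_i^\tsp B_jR, \quad
  \Delta_{p+j,p+k} = \bar q(B_jB_k) + q(B_jPB_k).
\]
Each has norm at most $CK^{1/2}$, by \eqref{eq:sums} and $\Vert B_k\Vert_F = 1$.

With this $\delta$ and $\Delta$, the chain rule gives
$(\cL + 2)(T - d) = 2\{W^\tsp\delta + \tr(\Delta)\}$. For symmetric $B$ and $N$, the
product formula for Hermite polynomials
\citep[Chapter 2]{nourdin2012normal} reads
\[
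  \bar q(B)\bar q(N) = I_4(B\otimes N) + 4\bar q(BN) + 2\tr(BN),
\]
where $I_4$ is a linear map with $\Vert I_4(\cdot)\Vert_2^2 \leq 24\Vert\cdot\Vert_F^2$.
Apply this with $B_j$ and $N_j = (PB_j + B_jP)/2$. Since
$W^\tsp\delta = -\sum_j\bar q(B_j)\bar q(N_j)/2$ and
$\tr(\Delta) = \bar q(M) + \sum_jq(B_jPB_j)$, we get
\[
  W^\tsp\delta + \tr(\Delta) = -\frac12I_4\Big(\sum_jB_j\otimes N_j\Big) + \bar q\{M(I_n - P)\}.
\]
The $B_j$ are orthonormal, so
$\Vert\sum_jB_j\otimes N_j\Vert_F^2 = \sum_j\Vert N_j\Vert_F^2 \leq \tr(PM)$. Therefore
$\Vert(\cL + 2)S\Vert_2 \leq C(K/d)^{1/2} \leq C\eta^{1/2}$.

It remains to bound $\Gamma(S, S) - 2$. Let $F$ be the component of $S$ with
$\cL F = -2F$. The eigenvalues of $\cL$ are at least $1/2$ apart, so
$\Vert S - F\Vert_2 \leq C\eta^{1/2}$. By \eqref{eq:poly} with $k = 0$ and Lemma
\ref{lem:moments}, the second and fourth moments of $S$ are within $C\eta$ of those
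of $S^\circ$, which are $1$ and $3 + 12/d$. Hypercontractivity then gives
\[
  \vert\E F^2 - 1\vert \leq C\eta^{1/2}, \qquad \vert\E F^4 - 3\vert \leq C(\eta^{1/2} + d^{-1}).
\]
We now argue as in \citet{azmoodeh2014fourth}. The polynomial $F^2$ has weighted
degree at most four, so its components $(F^2)_\lambda$ vanish for $\lambda > 4$. Also,
$\Gamma(F, F) = (\cL + 4)F^2/2$ and
$\E\{F^2\Gamma(F, F)\} = \E\Gamma(F^3, F)/3 = 2\E F^4/3$. Hence
\begin{align*}
  \var\{\Gamma(F, F)\} &= \sum_{0<\lambda\leq4}\frac{(4-\lambda)^2}{4}\Vert(F^2)_\lambda\Vert_2^2
  \leq \sum_{0<\lambda\leq4}(4 - \lambda)\Vert(F^2)_\lambda\Vert_2^2 \\
  &= \E\{F^2(\cL + 4)F^2\} - 4(\E F^2)^2 = \frac43\{\E F^4 - 3(\E F^2)^2\},
\end{align*}
which is at most $C(\eta^{1/2} + d^{-1})$. Moreover, $\E\Gamma(F, F) = 2\E F^2$, and
$\Gamma(S, S) - \Gamma(F, F) = \Gamma(S - F, S + F)$ has norm at most $C\eta^{1/2}$.
Thus $\Vert\Gamma(S, S) - 2\Vert_2 \leq C(\eta^{1/4} + d^{-1/2})$.
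\end{proof}

\subsection{Proofs of the results in Section \ref{sec:general}}

\begin{proof}[Proof of Theorem \ref{thm:expansion}]
Fix $k \geq 1$; constants may depend on $k$. Let $\varphi:\R{}\to[-1, 1]$ be smooth
with compact support. We claim there is a polynomial $\pi$, of degree at most some
$k'$ depending only on $k$, such that
\begin{equation} \label{eq:claim}
  \int\pi^2\,d\chi^2_d \leq C, \qquad
  \left\vert\int(\varphi - \pi)\,d(\pr_T - Q_k)\right\vert \leq C\eta^{k+1}.
\end{equation}
Observe that $\int f\,dQ_k = \E\{F^\circ f(\Vert\xi\Vert^2)\}$, where
$F^\circ = \sum_{j\leq k}\omega_j\ell_j(\Vert\xi\Vert^2)/b_j$ has degree at most $2k$
and, by Lemma \ref{lem:moments}, $\Vert F^\circ\Vert_2 \leq C$. Let $C_1$ be the
constant in Lemma \ref{lem:replace} for $N = 2k + 4$ and $s = 2k$, and put
$u = C_1 + k + 2$.

Suppose first that $\eta \leq C_0^{-2}d^{-u}$. Apply Lemma \ref{lem:replace} with
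these $N$ and $s$, $D = d$, and $\varepsilon = C_0(d\eta)^{1/2} \leq 1$, to the function
$x\mapsto\varphi(\Vert x\Vert^2)$. The resulting polynomial is orthogonally
invariant, so it has the form $\pi(\Vert x\Vert^2)$, and
$\int\pi^2\,d\chi^2_d \leq C$. As $K \leq d\eta$, Lemma \ref{lem:admissible} lets us use
both $(w, F) = (W, 1)$ and $(w, F) = (\xi, F^\circ)$. The integrals of $\varphi - \pi$
with respect to $\pr_T$ and $Q_k$ are then both at most
$Cd^{C_1}(d\eta)^{k+2} = Cd^u\eta^{k+2} \leq C\eta^{k+1}$ in absolute value.

Suppose instead that $\eta > C_0^{-2}d^{-u}$. Then $d^{-1/2} \leq C\eta^{1/(2u)}$, so $S$
and $S^\circ$ are $\varepsilon$-admissible with $\varepsilon = C\eta^{1/(2u)}$. If
$\varepsilon > 1$, then $\eta$ is bounded below by a constant and \eqref{eq:claim} holds
with $\pi = 0$. Otherwise, apply Lemma \ref{lem:replace} with $D = 1$, $s = 2k$ and
$N = \lceil2u(k+1)\rceil$ to $x\mapsto\varphi\{d + (2d)^{1/2}x\}$, and write the
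resulting polynomial as $\pi\{d + (2d)^{1/2}x\}$. As a polynomial in $x$, it has
bounded degree and bounded coefficients. The moments of $S^\circ$ are bounded
uniformly in $d$, so $\int\pi^2\,d\chi^2_d \leq C$. Using $(w, F) = (S, 1)$ and
$(w, F) = (S^\circ, F^\circ)$ gives \eqref{eq:claim}.

Combining \eqref{eq:claim} with \eqref{eq:poly}, and taking the supremum over
$\varphi$, yields
\begin{equation} \label{eq:master}
  \Vert\pr_T - Q_k\Vert_\TV \leq C\eta^{k+1} + C\sum_{k<j\leq k'}\vert\omega_j\vert d^{-j/2}.
\end{equation}
By Lemma \ref{lem:moments}, this is at most $C\eta^{(k+1)/3}$. For $k = 3$ it is at most
$C\eta^{3/2}$, because the term $j = 4$ is $O(\eta^{7/4})$ and those with $j \geq 5$ are
$O(\eta^{5/3})$. Finally,
$\Vert Q_3 - Q_*\Vert_\TV \leq (\omega_3 - \rho_3)b_3^{-1/2} \leq C\eta^{3/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}]
The upper bound is trivial if $\eta > 1$. Otherwise it follows from
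\eqref{eq:master} with $k = 1$, since $Q_1 = \chi^2_d$ and
$\vert\omega_j\vert d^{-j/2} \leq C_j\eta$ for $j \geq 2$.

For the lower bound, let $\kappa$ be the supremum in the theorem. From
\eqref{eq:laguerre}, with $y = t - d$,
\[
  \ell_2(t) = (y^2 - 4y - 2d)/8, \qquad \ell_3(t) = \{y^3 - 12y^2 + (24 - 6d)y + 16d\}/48.
\]
So $f = 3\ell_2/d + \ell_3/d^{3/2}$ is a cubic in $x = (t - d)/(2d)^{1/2}$ whose
coefficients are bounded by an absolute constant. Also,
$\E S^2 = 1 + 4\rho_2/d$. Let $Q$ be either $Q_* - \chi^2_d$ or $\pr_T - \chi^2_d$. In
both cases, Lemma \ref{lem:moments} gives
\[
  \int f\,dQ \geq \frac{3\rho_2}{d} + \frac{\rho_3}{d^{3/2}}
  \geq \frac{3K}{2d} + \frac{\mu/8 - K}{d^{3/2}} \geq \frac\eta8.
\]
For $b \geq 1$, let $f_b$ be $f$ evaluated at $x$ truncated to $[-b, b]$. Then $f_b$ has
variation at most $Cb^3$ and $\vert f - f_b\vert \leq Cx^4/b$. Since $Q$ has total mass
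zero, integration by parts gives
\begin{equation} \label{eq:trunc}
  \frac\eta8 \leq Cb^3\sup_t\vert Q\{(0, t]\}\vert + \frac Cb\int x^4\,d\vert Q\vert.
\end{equation}

For $Q = Q_* - \chi^2_d$, the last integral is at most
$C(\rho_2b_2^{-1/2} + \rho_3b_3^{-1/2}) \leq C\eta$, by the Cauchy--Schwarz inequality.
Taking $b$ to be a large absolute constant shows that
$\sup_t\vert Q\{(0, t]\}\vert \geq c\eta$. By Theorem \ref{thm:expansion},
$\kappa \geq c\eta - C\eta^{3/2} \geq c\eta/2$ when $\eta \leq \eta_1$, for a small absolute
constant $\eta_1 > 0$.

Next, $\mu \leq d$ implies $K/d \geq \eta - 1$, so $v = \E S^2 \geq 2\eta - 1$. By
hypercontractivity, $\E S^4 \leq 3^8v^2$, so the Paley--Zygmund inequality gives
$\pr(S^2 > v/2) \geq 3^{-8}/4$. On the other hand,
$\pr\{(S^\circ)^2 > v/2\} \leq 2/v$. The two probabilities differ by at most $2\kappa$,
so $\kappa \geq 3^{-8}/16$ when $\eta \geq \eta_2$, for a large absolute constant $\eta_2$.

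Finally, if $\eta_1 \leq \eta \leq \eta_2$, use \eqref{eq:trunc} with
$Q = \pr_T - \chi^2_d$. The last integral is at most $\E S^4 + \E(S^\circ)^4$, which is
now bounded by an absolute constant. A large constant $b$ shows that $\kappa$ is
bounded below by a positive absolute constant.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:compare}]
We may choose the basis so that $\Vert B_1\Vert = \bar a$, and then
$\tr(M^2) \geq \Vert M\Vert^2 \geq \bar a^4$. Next,
$K \leq \Vert M\Vert\{\tr(M) + \tr(P)\} = d\Vert M\Vert$ and $\Vert M\Vert \leq r\bar a^2$.
Finally, $\mu^{1/2}$ is the largest value of $\tr(PB)$ over $B$ in the span of the
$B_j$ with $\Vert B\Vert_F = 1$, so $\mu \leq p^2\bar a^2$.
\end{proof}

\subsection{Proofs of the results in Sections \ref{sec:cluster} and \ref{sec:crossed}}

\begin{proof}[Proof of Lemma \ref{lem:design}]
Both $\tilde a$ and $\tilde M$ depend only on the span of the $\tilde A_j$. By rescaling,
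we may therefore assume $\psi_r = 1$ and $\Vert Z^{(l)}\Vert = 1$ for all $l$. Let
$\Psi_l(v)$ be the $l$th matrix in \eqref{eq:factors} at $v$, and put
\[
  N_l(v) = (\Psi_l + I)^{-1/2}\Psi_l(v)(\Psi_l + I)^{-1/2}, \qquad
  \Theta_l = I_{m_l}\otimes(\Psi_l + I).
\]
The main step is to prove that, for all $v\in\R{r}$,
\begin{equation} \label{eq:coercive}
  \nu v_r^2 \leq \Vert\tilde A(v, \psi)\Vert_F^2, \qquad
  e_l\Vert N_l(v)\Vert_F^2 \leq \Vert\tilde A(v, \psi)\Vert_F^2.
\end{equation}
In particular, the restricted information is then positive definite.

Fix $l$ and $v$, and write $N = I_{m_l}\otimes N_l(v)$. Let $O$ have orthonormal
columns with $OO^\tsp = \Pi_l$, and put $Z_0 = O^\tsp Z^{(l)}$ and
$\Sigma_0 = O^\tsp\Sigma O = Z_0(I_{m_l}\otimes\Psi_l)Z_0^\tsp + I$. Since $O^\tsp X = 0$,
the matrix $\tilde\Sigma^{1/2}V^\tsp O\Sigma_0^{-1/2}$ has orthonormal columns.
Compressing $\tilde A(v, \psi)$ by it gives
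\[
  \Vert\tilde A(v, \psi)\Vert_F \geq \Vert A_0 + v_r\Sigma_0^{-1}\Vert_F, \qquad
  A_0 = \Sigma_0^{-1/2}Z_0\Theta_l^{1/2}N\Theta_l^{1/2}Z_0^\tsp\Sigma_0^{-1/2}.
\]
The column space of $Z_0$ has dimension at most $m_lq_l$ and codimension $\nu$. On
its orthogonal complement, $A_0 = 0$ and $\Sigma_0 = I$. As $\Sigma_0 \geq I$, it
follows that
\[
  \Vert\tilde A(v, \psi)\Vert_F^2 \geq \{\Vert A_0\Vert_F - (m_lq_l)^{1/2}\vert v_r\vert\}_+^2 + \nu v_r^2
  \geq \frac{\nu}{\nu + m_lq_l}\Vert A_0\Vert_F^2,
\]
where the last step is the Cauchy--Schwarz inequality. This proves the first part
of \eqref{eq:coercive}.

Now $\Vert A_0\Vert_F^2 = \tr(HNHN)$, where
$H = \Theta_l^{1/2}Z_0^\tsp\Sigma_0^{-1}Z_0\Theta_l^{1/2}$. Since
$Z_0^\tsp Z_0 = \Omega_l$,
\[
  H = \Theta_l^{1/2}\Omega_l^{1/2}\{I + \Omega_l^{1/2}(\Theta_l - I)\Omega_l^{1/2}\}^{-1}\Omega_l^{1/2}\Theta_l^{1/2}.
\]
If $\Omega_l$ is invertible, then
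$H^{-1} = I + \Theta_l^{-1/2}(\Omega_l^{-1} - I)\Theta_l^{-1/2}$. Because
$\Omega_l \leq I \leq \Theta_l$, the ordered eigenvalues of $H^{-1}$ are at most those of
$\Omega_l^{-1}$, so $\gamma_i(H) \geq \gamma_i(\Omega_l)$ for all $i$. By continuity of the
last display in $\Omega_l$, this also holds when $\Omega_l$ is singular.

Let $P_t$ project onto the eigenvectors of $H$ with squared eigenvalue greater than
$t$, and let $k_t$ be its corank. By Cauchy's interlacing theorem, passing from $N$
to $P_tNP_t$ reduces the sum of squared positive eigenvalues by at most $k_t$ times
the largest of these squares. The same holds for the negative eigenvalues. Thus
$\Vert P_tNP_t\Vert_F^2 \geq (m_l - k_t)_+\Vert N_l(v)\Vert_F^2$. In an eigenbasis of $H$,
with $\gamma_i = \gamma_i(H)$,
\[
  \tr(HNHN) = \sum_{i,j}\gamma_i\gamma_jN_{ij}^2 \geq \sum_{i,j}\min(\gamma_i, \gamma_j)^2N_{ij}^2
  = \int_0^\infty\Vert P_tNP_t\Vert_F^2\,dt \geq \Vert N_l(v)\Vert_F^2\sum_{i=1}^{m_l}\gamma_i^2.
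\]
This proves \eqref{eq:coercive}.

Let $F_l = \tilde\Sigma^{-1/2}V^\tsp Z^{(l)}\Theta_l^{1/2}$. Then $\Vert F_l\Vert \leq 1$,
because $Z^{(l)}\Theta_lZ^{(l)\tsp} \leq \Sigma$, and
\begin{equation} \label{eq:split}
  \tilde A(v, \psi) = v_r\tilde\Sigma^{-1} + \sum_lF_l\{I_{m_l}\otimes N_l(v)\}F_l^\tsp.
\end{equation}
The bound on $\tilde a$ follows from \eqref{eq:coercive} and \eqref{eq:split}.

Write $\tilde B_j = \tilde A(v^{(j)}, \psi)$ and
$\mathcal{B} = [\tilde B_1, \dots, \tilde B_r]$, so $\tilde M = \mathcal{B}\mathcal{B}^\tsp$.
Split $\mathcal{B} = \mathcal{B}_0 + \sum_l\mathcal{B}_l$ according to the terms of
\eqref{eq:split}. By \eqref{eq:coercive}, the linear functionals
$\tilde A(v, \psi)\mapsto v_r$ and $\tilde A(v, \psi)\mapsto y^\tsp N_l(v)x$, for unit
vectors $x$ and $y$, have squared norms at most $1/\nu$ and $1/e_l$. Hence
$\sum_j(v_r^{(j)})^2 \leq 1/\nu$ and, on summing over an orthonormal basis of vectors
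$y$, $\sum_jN_l(v^{(j)})^2 \leq (q_l/e_l)I$. Therefore
$\Vert\mathcal{B}_0\Vert^2 \leq 1/\nu$ and $\Vert\mathcal{B}_l\Vert^2 \leq q_l/e_l$. These
matrices have ranks at most $n - p$ and $m_lq_l$. The triangle inequalities for the
spectral norm and the Schatten 4-norm now give the upper bounds on
$\Vert\tilde M\Vert$ and $\tr(\tilde M^2)$.

For the lower bound, choose the basis so that $r_l = q_l(q_l+1)/2$ of the
$\tilde B_j$ span the matrices \eqref{eq:split} in which only the $l$th summand is
present. The sum $M_l$ of their squares has trace $r_l$ and rank at most $m_lq_l$, and
$0 \leq M_l \leq \tilde M$. So $\tr(\tilde M^2) \geq r_l^2/(m_lq_l) \geq q_l^3/(4m_l)$.

Finally, suppose $L \leq c_0$ and $e_l \geq m_l/c_0$. Since
$e_l \leq m_l\nu/(\nu + m_lq_l)$, we get
\begin{equation} \label{eq:nu}
  \nu \geq m_lq_l/c_0, \qquad n - p \leq \nu + \sum_lm_lq_l \leq (1 + c_0^2)\nu.
\end{equation}
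Thus $(n-p)/\nu^2 \leq C/(m_lq_l)$, and both bounds on $\tr(\tilde M^2)$ are of order
$\sum_lq_l^3/m_l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cluster}]
By (ii), all eigenvalues of $Z^\tsp Z/\Vert Z\Vert^2$ are at least $c_2^{-2}$. The matrix
$\Omega_1$ is obtained from it by subtracting a positive semi-definite matrix of rank
at most $p$, so $\gamma_{p+1}(\Omega_1) \geq c_2^{-2}$. Under (iii), therefore,
$\sum_{i\leq m}\gamma_i(\Omega_1)^2 \geq (1 - c_3)c_2^{-4}m$. Also,
$\nu \geq n - mq_1 - p \geq (c_1 - 1 - c_3)mq_1$. Hence $e_1 \geq m/c_0$ for a $c_0$
depending only on $c_1$, $c_2$ and $c_3$. Lemma \ref{lem:design} and \eqref{eq:nu} give
$\tilde a \leq Cm^{-1/2}$, $\Vert\tilde M\Vert \leq Cq_1/m$ and, since $r \asymp q_1^2$,
$\tilde\eta \asymp q_1/m$. The quantities $\bar a$ and $M$ do not involve $X$, so the
same argument with $p = 0$ gives $\bar a \leq Cm^{-1/2}$ and $\Vert M\Vert \leq Cq_1/m$.
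The bound on $\eta$ then follows from Lemma \ref{lem:compare}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crossed}]
(a) The matrices $(m_l/n)V^\tsp Z^{(l)}Z^{(l)\tsp}V$ are mutually orthogonal
projections of ranks $m_l - 1$. The projection onto the remaining subspace has rank
$\nu = \prod_lm_l - 1 - \sum_l(m_l - 1) \geq (m_1 - 1)(m_2 - 1)$. The matrices
$\tilde\Sigma(v)$ range over all linear combinations of these $r = L + 1$ projections,
and $\tilde\Sigma(\psi)$ is one with positive coefficients. So we may take each
$\tilde B_j$ to be one of the projections divided by the square root of its rank. The
formulas for $\tilde K$, $\tilde\rho_2$ and $\tilde\rho_3$ follow by substitution, and the
order of $\tilde\eta = \tilde K/(L+1)$ follows from $\nu \geq m_1 - 1$.

(b) Let $n_{i\cdot}$ and $n_{\cdot j}$ be the row and column counts, so
$\Vert Z^{(1)}\Vert^2 = \max_in_{i\cdot}$. Let $\Omega^\circ$ be defined as $\Omega_1$ but
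without $X$. Its $i$th diagonal element is
$\sum_j(1 - 1/n_{\cdot j})/\max_kn_{k\cdot} \geq 2/(3c_4)$, where the sum is over the
observed cells in row $i$. Thus $\Vert\Omega^\circ\Vert_F^2 \geq 4m_1/(9c_4^2)$. The
eigenvalues of $\Omega^\circ$ are in $[0, 1]$, and $\Omega^\circ - \Omega_1$ is positive
semi-definite with rank at most $p$. By interlacing,
\[
  \sum_{i=1}^{m_1}\gamma_i(\Omega_1)^2 \geq \Vert\Omega^\circ\Vert_F^2 - p \geq m_1/(4c_4^2).
\]
Since $n \geq 3\max(m_1, m_2)$, we have $\nu \geq n - m_1 - m_2 - p \geq \max(m_1, m_2)/2$.
So $e_1 \geq m_1/(12c_4^2)$ and, by symmetry, $e_2 \geq m_2/(12c_4^2)$. Lemma
\ref{lem:design} completes the proof.
\end{proof}

\end{document}
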